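\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\def\reals{\mathbb{R}}
\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\def\dom{\mathop{\rm dom}}
\def\argmax{\mathop{\rm argmax}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title{Efficient allocations in double auction markets\\ with strategic traders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study repeated double auctions for divisible assets as a game among finitely many forward-looking agents with private information. If preferences are smooth and strongly convex and the depth of the order book is bounded away from zero, then in \emph{every} Bayes--Nash equilibrium the allocations converge, almost surely and geometrically, to a Pareto allocation for the true preferences. Two agents are enough, and income effects and arbitrarily correlated information are allowed. The dependence of the rate on the discount factor is the best possible for any voluntary trading procedure. With quasilinear utilities the limit price is the competitive price. In large markets with quasilinear utilities or independent information, all equilibria are nearly Walrasian from the first round. For nonsmooth utilities and interdependent values, one arbitrarily small nonstrategic agent suffices to drive the market to the Pareto frontier.
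\end{abstract}

\section{Introduction}

A handful of traders who know only their own valuations, and who may bid as they please, will bring a laboratory double auction close to competitive equilibrium. Explaining this has been a central problem of market theory since Smith~\cite{smi62}. Pennanen~\cite{pen20} proved a convergence theorem for finitely many agents with concave utilities who trade divisible assets in a sequence of sealed-bid double auctions. The consumer surplus left in the market after $t$ rounds is $O(1/t)$, and the cluster points of the allocations are Pareto efficient. That theorem assumes that every agent bids her indifference prices in every round. Results on bilateral trading, such as \cite{djr23}, likewise prescribe how the agents behave. In a small market, however, a bid moves the price, reveals information and affects the terms of later trades. The question of strategic bidding is left open at the end of \cite{pen20}.

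This paper treats the strategic case. Each agent maximizes her expected utility, discounted by a factor $\delta$, and the joint distribution of endowments, preferences and signals is arbitrary. Some liquidity must be assumed, since it is always an equilibrium for everybody to stay away. We assume that the price impact faced by each agent is bounded by some constant, however large. An exchange can enforce this by obliging two of the agents to quote with a minimum depth. This needs no subsidy, and every agent remains able to guarantee her current utility. Our main result, Theorem~\ref{thm:main}, says that for smooth and strongly convex preferences, every Bayes--Nash equilibrium then satisfies
\[
\sum_{s\ge t}E\,CS(x^s)\le\frac{K}{1-\delta}\Big(1-\frac{1-\delta}{K}\Big)^t E\,CS(x^0).
\]
Here $CS(x^s)$ is the surplus left after $s$ rounds, computed from the true utilities. The constant $K$ depends only on the bounds on the utility functions and the price impact. It does not depend on the numbers of agents and assets, the information structure, $\delta$ or the equilibrium. The allocations converge almost surely to an ex post Pareto allocation. In the quasilinear setting used in experiments, prices and asset holdings converge to those of the competitive equilibrium of the original economy.

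Three further results complete the picture. In classical economies such as those with Cobb--Douglas preferences, the mechanism of \cite{pen20} reaches the true Pareto frontier even when all agents may misreport their utility functions, within a finite family, in every round (Theorem~\ref{thm:classical}). In large markets, all equilibria are nearly Walrasian (Theorems~\ref{thm:ql} and~\ref{thm:walras}). Without any quoting obligation, and with nonsmooth utilities and interdependent values, it is enough that \emph{one} smooth agent bids as in \cite{pen20} (Theorem~\ref{thm:one}).

Earlier work on dynamic double auctions with strategic traders, such as Vayanos~\cite{vay99}, Rostek and Weretka~\cite{rw15}, Sannikov and Skrzypacz~\cite{ss16} and Du and Zhu~\cite{dz17}, constructs linear equilibria in quadratic or exponential-Gaussian models. Results on all trading equilibria of double auctions, such as \cite{rsw94,cs06}, concern one auction and many traders with unit demand. Retrading in Shapley--Shubik games has been studied under complete information. Ghosal and Morelli~\cite{gm04} find equilibria that approach the Pareto frontier, and Liao and Zhu~\cite{lz22} prove efficiency of refined subgame perfect equilibria without discounting.

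The closest results under private information concern other institutions. Golosov, Lorenzoni and Tsyvinski~\cite{glt14}, building on Gale~\cite{gal86}, prove long-run efficiency for a continuum of agents who meet in pairs. Iyer, Johari and Moallemi~\cite{ijm14} consider finitely many risk-averse traders who take turns against a market maker with asymptotically smooth prices. They obtain information aggregation and efficiency provided that the portfolios converge; see also Ostrovsky~\cite{ost12} for risk-neutral traders. We know of no earlier convergence rate that holds in all equilibria of a finite market with general preferences and private information.

Our proof uses three known ideas. The first, from \cite{gal86,glt14,ijm14}, is that an agent's continuation value is a submartingale because she can stop trading. The second, standard in work on the price of anarchy \cite{rou15}, is to test an equilibrium against one simple deviation. The third is the no-trade argument of Milgrom and Stokey~\cite{ms82}, which we use in quantitative form. The new step is Lemma~\ref{lem:round}, which holds for arbitrary bids and links the three into a contraction.

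Section~\ref{sec:game} describes the game and Section~\ref{sec:depth} analyzes a single auction. Section~\ref{sec:conv} proves convergence. Sections~\ref{sec:large} and~\ref{sec:one} treat large markets and markets with one nonstrategic agent. Section~\ref{sec:exist} proves existence of equilibria for finite type spaces, and Section~\ref{sec:sharp} shows that the time scale $1/(1-\delta)$ is unavoidable.

\section{Repeated double auctions as a game}\label{sec:game}

There is a set $I$ of $n\ge2$ agents who trade cash and a finite set $J$ of other assets. A portfolio is written as $x=(c,y)\in\reals\times\reals^J$, where $c$ is cash. Any other numeraire portfolio reduces to this case by a linear change of coordinates.

As in \cite{pen20}, a {\em bid} is an upper semicontinuous concave function $B:\reals^J\to[-\infty,\infty)$ with $B(0)=0$. The number $B(z)$ is the most that the bidder offers to pay for $z$. An {\em outcome} of the auction with bids $(B_i)_{i\in I}$ consists of a price $p\in\reals^J$ and purchases $z_i$ such that
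\begin{equation}\label{clear}
z_i\in\argmax_z\{B_i(z)-p\cdot z\}\quad\forall i\in I,\qquad\sum_{i\in I}z_i=0.
\end{equation}
The purchases then maximize $\sum_iB_i(z_i)$ subject to market clearing. Agent $i$'s portfolio changes by $(-p\cdot z_i,z_i)$, and $p\cdot z_i\le B_i(z_i)$. We denote the outcome of round $t=1,2,\ldots$ by $(p^t,z^t)$ and the resulting portfolios by $x_i^t=(c_i^t,y_i^t)$.

In each round, an agent chooses her bid from a {\em menu}, which may depend on the round and on her information. We assume that every profile of bids from the menus has an outcome. If there are several, a fixed measurable function of the bids selects one.

The endowments $x_i^0$, the utility functions $u_i$ and a sequence of private signals for each agent are random, with any joint distribution. Randomization devices count as signals. An agent observes her own signals, bids and portfolios and the prices, and she forgets nothing. The exchange may disclose any further information on past rounds. A {\em strategy} chooses each bid as a measurable function of the agent's information. Her payoff is
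\[
(1-\delta)\sum_{t\ge1}\delta^{t-1}Eu_i(x_i^t),
\]
which we define as $-\infty$ if the negative parts have an infinite discounted expectation. Here $\delta\in(0,1)$ is a discount factor or, equivalently, the probability that the market opens for another round. An {\em equilibrium} is a strategy profile with finite payoffs from which no agent can profitably deviate. No refinement is imposed, so our convergence results also hold for all perfect Bayesian and Markov equilibria.

The {\em null bid} has $\dom B=\{0\}$. The {\em sincere bid} of agent $i$ at the portfolio $x$ is her indifference price function
\[
D_i(x;z):=\sup\{r\in\reals\mid u_i(x+(-r,z))\ge u_i(x)\}.
\]
The {\em consumer surplus} of an allocation $x=(x_i)_{i\in I}$ is
\[
CS(x):=\sup\Big\{\sum_{i\in I}D_i(x_i;z_i)\Bigm|\sum_{i\in I}z_i=0\Big\}.
\]
It is defined by the true utilities, whatever the agents bid. The following is assumed throughout.

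\begin{assumption}\label{ass:basic}
Each $u_i$ is upper semicontinuous, concave and strictly increasing in cash on its domain, and $u_i(x_i^0)$ is integrable. For each agent, either all her menus contain the null bid, or she knows $u_i$ from the start and all her menus contain her sincere bid.
\end{assumption}

Since $p\cdot z_i\le B_i(z_i)$, neither of these two bids can lower the bidder's utility. We call them {\em safe}. A nonstrategic agent is one whose menus contain only her sincere bid.

Fix an equilibrium and let $\F_i^t$ be the information of agent $i$ after round $t$ of equilibrium play. Her {\em continuation value} and {\em option value} are
\[
V_i^t:=E\Big[(1-\delta)\sum_{s>t}\delta^{s-t-1}u_i(x_i^s)\Bigm|\F_i^t\Big],\qquad
O_i^t:=V_i^t-E[u_i(x_i^t)\mid\F_i^t].
\]
In contrast to \cite{pen20}, the utilities $u_i(x_i^t)$ need not increase with $t$, since an agent may accept a loss in order to mislead the others. The following lemma takes the place of monotonicity.

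\begin{lemma}\label{lem:option}
Let $x_i'$ be the portfolio that agent $i$ would hold after round $t+1$ if she replaced her bid in that round by another $\F_i^t$-measurable bid from her menu. If $u_i(x_i')$ has an integrable negative part, then
\begin{equation}\label{dev}
E[u_i(x_i')-u_i(x_i^t)\mid\F_i^t]\le O_i^t.
\end{equation}
Moreover, $O_i^t\ge0$, the process $V_i$ is a submartingale and, for $T\ge t$,
\begin{align}
E[u_i(x_i^{t+1})-u_i(x_i^t)\mid\F_i^t]&=O_i^t-\delta E[O_i^{t+1}\mid\F_i^t],\label{id1}\\
E[V_i^T-u_i(x_i^t)\mid\F_i^t]&=O_i^t+(1-\delta)\sum_{s=t+1}^TE[O_i^s\mid\F_i^t].\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Let $A\in\F_i^t$. Consider the strategy that agrees with the equilibrium one except that, on $A$, it uses the other bid in round $t+1$ and safe bids thereafter. On $A$, it gives utility at least $u_i(x_i')$ in all rounds after $t$. The payoff thus changes by at least $\delta^tE[1_A(u_i(x_i')-V_i^t)]$, which must be nonpositive. This proves \eqref{dev}, and choosing a safe bid gives $O_i^t\ge0$.

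By definition, $V_i^t=E[(1-\delta)u_i(x_i^{t+1})+\delta V_i^{t+1}\mid\F_i^t]$. This can be rearranged both as \eqref{id1} and as
\[
E[V_i^{t+1}\mid\F_i^t]=V_i^t+(1-\delta)E[O_i^{t+1}\mid\F_i^t],
\]
which gives the submartingale property and \eqref{id2}.
\end{proof}

\section{Market depth and the gain from sincere bidding}\label{sec:depth}

For a differentiable utility function $u_i$, we denote the marginal utility of cash by $\nu_i:=\partial u_i/\partial c$ and the vector of marginal prices by $\pi_i:=\nabla_yu_i/\nu_i$.

\begin{assumption}\label{ass:smooth}
Each agent knows her utility function, and her menus contain her sincere bids. The functions $u_i$ are finite and differentiable, and there are constants $0<a\le b$ and $0<\mu\le\ell$ such that $a\le\nu_i\le b$,
\begin{equation}\label{conc}
u_i(x+(r,z))\le u_i(x)+\nu_i(x)\Big[r+\pi_i(x)\cdot z-\frac\mu2|z|^2\Big]\quad\forall x,r,z,
\end{equation}
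and $|\pi_i(c,y)-\pi_i(c',y')|\le\ell|y-y'|$ whenever $u_i(c,y)=u_i(c',y')$.
\end{assumption}

The constants $\mu$ and $\ell$ bound the curvature of the indifference price functions. Theorem~\ref{thm:classical} below covers utilities for which such bounds hold only locally.

\begin{example}[Income effects]
Assumption~\ref{ass:smooth} allows for quasilinear utilities $c+v(y)$, where $v$ is strongly concave with a Lipschitz gradient. It also allows for expected utilities with holding costs,
\[
u(c,y)=\sum_{k=1}^Nf_k\big(c+\beta_k\cdot y-\tfrac12|y|^2\big),
\]
where the $f_k$ are concave and $C^2$, with $f_k'$ between two positive constants and $f_k''$ bounded. Indeed, concavity of the $f_k$ gives \eqref{conc} with $\mu=1$. We have $\pi=\bar\beta-y$, where $\bar\beta$ is the average of the $\beta_k$ with weights proportional to $f_k'$. Along an indifference surface, the argument of $f_k$ has the bounded gradient $\beta_k-\bar\beta$ as a function of $y$, so $\pi$ is Lipschitz there.
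\end{example}

We measure the disagreement between the agents' marginal prices by
\[
\Delta(x):=\min_{p\in\reals^J}\sum_{i\in I}|\pi_i(x_i)-p|^2.
\]

\begin{lemma}\label{lem:D}
Under Assumption~\ref{ass:smooth}, $D_i(x;\cdot)$ is finite and $\mu$-strongly concave. Its gradient is $\ell$-Lipschitz and equals $\pi_i(x)$ at the origin. Moreover,
\[
\frac{\Delta(x)}{2\ell}\le CS(x)\le\frac{\Delta(x)}{2\mu}.
\]
\end{lemma}

\begin{proof}
Since $\nu_i\ge a$, the number $D_i(x;z)$ is finite and the {\em compensated portfolio} $\hat x(z):=x+(-D_i(x;z),z)$ has the same utility as $x$. By the implicit function theorem, the gradient of $D_i(x;\cdot)$ at $z$ is $\pi_i(\hat x(z))$, which is $\ell$-Lipschitz in $z$. Applying \eqref{conc} to the move from $\hat x(z)$ to $\hat x(z')$ gives strong concavity. Thus
\begin{equation}\label{quad}
\pi_i(x)\cdot z-\frac\ell2|z|^2\le D_i(x;z)\le\pi_i(x)\cdot z-\frac\mu2|z|^2.
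\end{equation}
Summing over the agents and maximizing subject to $\sum_iz_i=0$ gives the bounds on $CS$.
\end{proof}

A bid $B$ has {\em depth} $k\ge0$ if
\[
(p'-p)\cdot(z-z')\ge k|p-p'|^2
\]
whenever $z$ maximizes $B(z)-p\cdot z$ and $z'$ maximizes $B(z')-p'\cdot z'$. With one asset, this means that the demand falls by at least $k$ units per unit of price. Every bid has depth $0$. A finite bid with an $\ell$-Lipschitz gradient has depth $1/\ell$, by the cocoercivity of such gradients.

\begin{assumption}\label{ass:depth}
There is a $\lambda>0$ such that almost surely, in every round of equilibrium play and for every $i\in I$, the depths of the bids of the agents other than $i$ add up to at least $1/\lambda$.
\end{assumption}

\begin{remark}[Quoting obligations]\label{rem:quote}
Assumption~\ref{ass:depth} can be read as a condition on an equilibrium of the unrestricted auction. It can also be enforced. If two designated agents must submit bids of depth $1/\lambda$, where $\lambda\ge\ell$ is arbitrary, then it holds in every equilibrium. The two agents may quote around any price they like. By Lemma~\ref{lem:D}, their sincere bids meet the obligation, so they can still protect themselves against any loss.
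\end{remark}

The next lemma says that if an agent trades a lot, or if the price is far from her marginal price, then either she loses utility or she could have gained by bidding sincerely. It is essential that the bound is linear in her realized gain $\sigma$. This gain may have either sign, and Lemma~\ref{lem:option} controls only its conditional mean.

\begin{lemma}\label{lem:round}
Let Assumption~\ref{ass:smooth} hold. Consider one auction in which agent $i$ holds $x$ and the other bids have total depth $1/\lambda$. Let $p$ and $z$ be the price and her purchase under an arbitrary bid, and let $p'$ and $z'$ be those under her sincere bid. Put
\[
\sigma:=\frac{u_i(x+(-p\cdot z,z))-u_i(x)}{\nu_i(x)},\qquad G:=u_i(x+(-p'\cdot z',z'))-u_i(x).
\]
There are constants $K_0,K_1>0$, depending only on $a,\mu,\ell$ and $\lambda$, such that
\[
|z|^2+|\pi_i(x)-p|^2\le K_0G-K_1\sigma.
\]
\end{lemma}

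\begin{proof}
Write $\pi=\pi_i(x)$. We will use only the four inequalities
\begin{equation}\label{four}
\begin{aligned}
(p-p')\cdot(z-z')&\ge|p-p'|^2/\lambda, &\qquad |\pi-p'|&\le\ell|z'|,\\
G&\ge a\mu|z'|^2/2, & \sigma&\le(\pi-p)\cdot z-\mu|z|^2/2.
\end{aligned}
\end{equation}
The first is the sum of the depth inequalities of the other agents, who buy $-z$ in total at $p$ and $-z'$ at $p'$. The second holds because $p'$ is the gradient of $D_i(x;\cdot)$ at $z'$. Strong concavity gives $D_i(x;z')-p'\cdot z'\ge\mu|z'|^2/2$. This is the cash that the sincere bidder holds in excess of her compensated portfolio, which proves the third. The fourth is \eqref{conc}.

By the first two inequalities,
\begin{align*}
(\pi-p)\cdot z&=(\pi-p')\cdot z-(p-p')\cdot(z-z')-(p-p')\cdot z'\\
&\le\ell|z'||z|-\frac{|p-p'|^2}{\lambda}+|p-p'||z'|\\
&\le\frac\mu4|z|^2-\frac{|p-p'|^2}{2\lambda}+\Big(\frac{\ell^2}{\mu}+\frac\lambda2\Big)|z'|^2.
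\end{align*}
Insert this in the fourth inequality and use $|\pi-p|^2\le2\ell^2|z'|^2+2|p-p'|^2$ to get
\[
\frac\mu4|z|^2+\frac{|\pi-p|^2}{4\lambda}\le\Big(\frac{\ell^2}{\mu}+\frac\lambda2+\frac{\ell^2}{2\lambda}\Big)|z'|^2-\sigma.
\]
Multiply by $K_1:=4\max\{1/\mu,\lambda\}$ and bound $|z'|^2$ by the third inequality.
\end{proof}

\section{Convergence to efficient allocations}\label{sec:conv}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Consider any equilibrium in which Assumptions~\ref{ass:smooth} and~\ref{ass:depth} hold and $E\,CS(x^0)<\infty$. There is a constant $K\ge1$, depending only on $a,b,\mu,\ell$ and $\lambda$, such that
\begin{equation}\label{rate}
\sum_{s\ge t}E\,CS(x^s)\le\frac{K}{1-\delta}\Big(1-\frac{1-\delta}{K}\Big)^tE\,CS(x^0)\quad\forall t\ge0.
\end{equation}
Almost surely, $(x^t,p^t)$ converges to a limit $(x^\infty,p^\infty)$ with $\pi_i(x_i^\infty)=p^\infty$ for all $i\in I$, and
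\[
|x^t-x^\infty|^2=O(\rho^t)\quad\text{for every }\rho>1-(1-\delta)/K.
\]
The allocation $x^\infty$ is Pareto efficient for the true utility functions, and it is individually rational in the sense that $E[u_i(x_i^\infty)\mid\F_i^0]\ge u_i(x_i^0)$.
\end{theorem}

\begin{proof}
Let
\[
\eta_i^t:=|z_i^{t+1}|^2+|\pi_i(x_i^t)-p^{t+1}|^2,\qquad S_t:=\sum_{s\ge t}\sum_{i\in I}E\eta_i^s.
\]
We bound $S_t$ by the gains that the agents expect after round $t$, and then bound these gains by the first term of $S_t$.

Apply Lemma~\ref{lem:round} to agent $i$ in round $s+1$. By \eqref{dev}, $E[G\mid\F_i^s]\le O_i^s$. The agent knows $\nu_i(x_i^s)$, so \eqref{id1} and the nonnegativity of option values give $-E[\sigma\mid\F_i^s]\le E[O_i^{s+1}\mid\F_i^s]/a$. Hence
\begin{equation}\label{step}
E[\eta_i^s\mid\F_i^s]\le K_0O_i^s+\frac{K_1}{a}E[O_i^{s+1}\mid\F_i^s].
\end{equation}
Summing and using \eqref{id2}, we get, with $K_2:=K_0+K_1/a$,
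\begin{equation}\label{lower}
S_t\le K_2\sum_{i\in I}\sum_{s\ge t}EO_i^s\le\frac{K_2}{1-\delta}\sup_{T\ge t}\sum_{i\in I}E[V_i^T-u_i(x_i^t)].
\end{equation}

Next, let $\bar\pi$ be the minimizer in the definition of $\Delta(x^t)$. For $s>t$, write $x_i^s-x_i^t=(r_i,h_i)$. By \eqref{conc},
\[
\frac{u_i(x_i^s)-u_i(x_i^t)}{\nu_i(x_i^t)}\le r_i+\bar\pi\cdot h_i+\frac{|\pi_i(x_i^t)-\bar\pi|^2}{2\mu}.
\]
The vectors $(r_i,h_i)$ sum to zero, so the right sides sum to $\Delta(x^t)/(2\mu)$. Average over $s>T$ with the weights $(1-\delta)\delta^{s-T-1}$ and take expectations. Since $1/\nu_i(x_i^t)$ is bounded and $\F_i^t$-measurable, this gives
\[
\sum_{i\in I}E\,\frac{E[V_i^T-u_i(x_i^t)\mid\F_i^t]}{\nu_i(x_i^t)}\le\frac{E\Delta(x^t)}{2\mu}.
\]
The numerators are nonnegative by \eqref{id2}. We may therefore replace each denominator by $b$, so that
\begin{equation}\label{upper}
\sum_{i\in I}E[V_i^T-u_i(x_i^t)]\le\frac{b}{2\mu}E\Delta(x^t).
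\end{equation}

With $K_3:=\max\{1,K_2b/(2\mu)\}$, inequalities \eqref{lower} and \eqref{upper} yield
\begin{equation}\label{loop}
S_t\le\frac{K_3}{1-\delta}E\Delta(x^t).
\end{equation}
In particular, $S_0<\infty$ by Lemma~\ref{lem:D}. Since $\Delta(x^t)\le\sum_i\eta_i^t$, we have $E\Delta(x^t)\le S_t-S_{t+1}$ and thus
\[
S_{t+1}\le\Big(1-\frac{1-\delta}{K_3}\Big)S_t.
\]
By Lemma~\ref{lem:D}, the left side of \eqref{rate} is at most $S_t/(2\mu)$, and $E\Delta(x^0)\le2\ell E\,CS(x^0)$. This proves \eqref{rate} with $K=K_3\ell/\mu$.

Let $1-(1-\delta)/K<\rho<1$. Then $E\sum_t\rho^{-t}\eta_i^t<\infty$, so $\eta_i^t=O(\rho^t)$ almost surely and $y_i^t$ converges. By \eqref{quad},
\begin{equation}\label{incr}
|u_i(x_i^{t+1})-u_i(x_i^t)|\le b\,|D_i(x_i^t;z_i^{t+1})-p^{t+1}\cdot z_i^{t+1}|\le b(1+\ell)\eta_i^t,
\end{equation}
so $u_i(x_i^t)$ converges almost surely and in $L^1$. As $\nu_i\ge a$, the cash holdings are bounded along almost every path. So are the $\pi_i(x_i^t)$, by continuity, and hence the prices. The increments of $x^t$ are therefore $O(\rho^{t/2})$, which gives the convergence of $x^t$ at the stated rate.

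Since $\eta_i^t\to0$, the prices converge to $\pi_i(x_i^\infty)$ for each $i$. By \eqref{conc}, a portfolio that agent $i$ likes at least as much as $x_i^\infty$ costs at least as much at the prices $(1,p^\infty)$, and a better one costs more. Thus $x^\infty$ is Pareto efficient. Finally, $O_i^T\to0$ in $L^1$ by \eqref{lower} and \eqref{upper}, so $V_i^T\to u_i(x_i^\infty)$ in $L^1$. Individual rationality now follows from \eqref{id2}.
\end{proof}

\begin{corollary}\label{cor:ql}
If, in addition, $u_i(c,y)=c+v_i(y)$ for all $i\in I$, then the prices and the asset holdings converge geometrically, almost surely, to those of the unique competitive equilibrium of the initial economy.
\end{corollary}

\begin{proof}
The conditions $\nabla v_i(y_i^\infty)=p^\infty$ and $\sum_iy_i^\infty=\sum_iy_i^0$ characterize the competitive equilibrium, which is unique by strict concavity. For the prices, note that $|p^{t+1}-p^\infty|\le(\eta_i^t)^{1/2}+\ell|y_i^t-y_i^\infty|$.
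\end{proof}

\begin{remark}[Limited rationality]
The only deviations used in the proof are switches to sincere bidding. Theorem~\ref{thm:main} thus holds for any strategy profile with finite payoffs in which no agent would gain by bidding sincerely from some round on, on an event that she observes. The agents need not otherwise optimize.
\end{remark}

We now turn to classical exchange economies. Call a utility function {\em regular} if it is upper semicontinuous, its domain is the open positive orthant, and there it is $C^2$ with a strictly positive gradient and a negative definite Hessian. Cobb--Douglas utilities in logarithmic form are regular.

The upper level sets of a regular function are closed and lie in the open orthant. By the implicit function theorem, its indifference price functions have open domains and are $C^2$ there, with gradient equal to the marginal price at the compensated portfolio. An auction among such bids has an outcome. Indeed, the sum of the bids attains its maximum over the compact set $\{\sum_iz_i=0,\ z_i\ge-y_i\}$, and the gradients agree at a maximizer.

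The next result concerns the mechanism of \cite{pen20} when every agent may misreport her utility function, and may do so differently in each round.

\begin{theorem}\label{thm:classical}
Let $\U$ be a finite set of regular utility functions. Assume that each agent knows her utility function, that it belongs to $\U$, and that the endowments lie in a fixed compact subset of the open orthant. Let the menu at a portfolio $x$ consist of the indifference price functions at $x$ of all members of $\U$. Then, in every equilibrium, $x^t$ converges almost surely to a Pareto allocation for the true utilities and $p^t$ converges to its supporting price. If the portfolios are public, the convergence of $x^t$ is almost surely geometric.
\end{theorem}

\begin{proof}
Let $e$ be a fixed upper bound on the total endowment. The sets
\[
Q_k:=\{x\le e\mid v(x)\ge-k\text{ for some }v\in\U\},\quad k=1,2,\ldots
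\]
are compact subsets of the open orthant. We first show that Lemma~\ref{lem:round} holds, with constants depending on $k$, when all the portfolios are in $Q_k$.

Choose $k'\ge k$ such that all $v\in\U$ are at least $-k'$ on $Q_k$. On $Q_{k'}$, the marginal utilities of cash of all $v\in\U$ lie between positive constants $a$ and $b$, and the marginal prices are bounded and Lipschitz. Moreover, \eqref{conc} holds for some $\mu>0$ when $x\in Q_{k'}$ and $0\le x+(r,z)\le e$. For short moves this follows from the negative definite Hessians, and for the others from concavity and boundedness.

Whatever the reports, an agent's compensated portfolio for her reported utility lies in $Q_{k'}$. So does the segment from it to her new portfolio, along which only cash is added. Suppose that the same report of agent $j$ leads to the outcomes $(p,z_j)$ and $(p',z_j')$. Her bid is concave with the bounded gradients $p$ and $p'$ at these points. The distance between the two compensated portfolios is thus at most a constant times $|z_j-z_j'|$, so $|p-p'|\le\ell|z_j-z_j'|$ for some $\ell$. The same applies when one of the outcomes is replaced by the zero trade and her reported marginal price. Applying \eqref{conc} at both compensated portfolios gives $(p'-p)\cdot(z_j-z_j')\ge\mu|z_j-z_j'|^2$. The inequalities \eqref{four} now follow as before, with $\lambda=\ell^2/\mu$, and so does Lemma~\ref{lem:round}.

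The submartingale $V_i$ is bounded from above. It thus has a finite limit almost surely, and $\sum_tEO_i^t<\infty$ by \eqref{id2}. Hence $u_i(x_i^t)=V_i^t-O_i^t$ has a finite limit, and almost every path stays in some $Q_k$. Along the path, the quantities $\sigma$ of Lemma~\ref{lem:round} tend to zero. So do the quantities $G$, which are nonnegative and have summable expectations by \eqref{dev}. Thus $\eta_i^t\to0$. At every cluster point of $(x^t)$ the marginal prices agree, so the point is Pareto efficient. All cluster points give the same utilities, and the midpoint of two different ones would dominate them by strict concavity. Hence $x^t$ converges, and $p^t$ converges to the common marginal price.

If the portfolios are public, all agents know after round $t$ the indicator $\chi_t$ of the event that all portfolios have so far stayed in $Q_k$. Repeat the proof of Theorem~\ref{thm:main} with $S_t:=\sum_{s\ge t}\sum_iE[\chi_s\eta_i^s]$. Multiplying \eqref{step} by $\chi_s$ and using $\chi_s\le\chi_t$ gives \eqref{lower} with a factor $\chi_t$ inside the expectations on the right. The proof of \eqref{upper} goes through with the same factor on both sides. Thus
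\[
S_t\le\frac{K_3}{1-\delta}E[\chi_t\Delta(x^t)]\le\frac{K_3}{1-\delta}(S_t-S_{t+1}),
\]
with $K_3$ depending on $k$. The trades therefore decay geometrically on almost every path that stays in $Q_k$. Taking the union over $k$ completes the proof.
\end{proof}

\section{Competitive equilibria in large markets}\label{sec:large}

With few agents, trade may be slow and the gains need not be divided as in a competitive equilibrium. This section bounds the loss from delay and the distance from the competitive outcome as the market grows.

\begin{assumption}\label{ass:large}
Assumption~\ref{ass:smooth} holds, $E\,CS(x^0)<\infty$, and all bids in the menus are finite and $\mu$-strongly concave with $\ell$-Lipschitz gradients.
\end{assumption}

Assumption~\ref{ass:depth} then holds with $\lambda=\ell/(n-1)$. It also holds with $\lambda=\ell$, so the constants of Theorem~\ref{thm:main} can be chosen independently of $n$.

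The first result gives a relative welfare loss of order $1/n^2$. This is the order found in \cite{rsw94} for a single auction with unit demands and independent values. Here there are many divisible assets and many rounds, and the information is arbitrary.

\begin{theorem}\label{thm:ql}
Let Assumption~\ref{ass:large} hold with $u_i(c,y)=c+v_i(y)$, and let $p^*$ be the competitive price. If
\[
\varepsilon:=\frac{4\ell^2}{\mu^2(n-1)^2(1-\delta)}\le\frac12,
\]
then every equilibrium satisfies
\[
(1-\delta)\sum_{t\ge1}\delta^{t-1}E\,CS(x^t)+\frac{n}{2\ell}E|p^1-p^*|^2\le2\varepsilon E\,CS(x^0).
\]
\end{theorem}

\begin{proof}
Write $D_i=D_i(x_i^0;\cdot)$ and $(p,z)=(p^1,z^1)$. Let $g_i(q):=\max_h\{D_i(h)-q\cdot h\}$, with maximizer $d_i(q)$. The function $g_i$ is $1/\ell$-strongly convex with gradient $-d_i$, and $\sum_ig_i$ attains its minimum $CS(x^0)$ at $p^*$. Put
\[
L_t:=E\,CS(x^t),\qquad L:=(1-\delta)\sum_{t\ge1}\delta^{t-1}L_t,\qquad A:=E\sum_{i\in I}g_i(p)-L_0.
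\]
These are finite by \eqref{quad} and \eqref{loop}, and $A\ge\frac n{2\ell}E|p-p^*|^2$.

Let $r_i:=g_i(p)-D_i(z_i)+p\cdot z_i$. Strong concavity gives $g_i(p)\ge\frac\mu2|d_i(p)|^2$ and $r_i\ge\frac\mu2|z_i-d_i(p)|^2$. If agent $i$ bid sincerely, she would buy $d_i(p')$ at some price $p'$ and gain $g_i(p')$. With $\lambda=\ell/(n-1)$, depth and the monotonicity of $d_i$ give
\[
|p-p'|^2/\lambda\le(p-p')\cdot(z_i-d_i(p'))\le(p-p')\cdot(z_i-d_i(p)).
\]
Hence $|p-p'|\le\lambda|z_i-d_i(p)|$ and
\[
g_i(p')\ge g_i(p)-|d_i(p)||p-p'|\ge g_i(p)-\frac{2\lambda}\mu\sqrt{g_i(p)r_i}.
\]
By quasilinearity, $CS(x^t)+\sum_iu_i(x_i^t)$ does not depend on $t$. Thus $\sum_iEO_i^0=L_0-L$ and $\sum_iEr_i=A+L_1\le(A+L)/(1-\delta)$. By \eqref{dev} and the Cauchy--Schwarz inequality,
\[
L_0-L\ge L_0+A-\sqrt{\varepsilon(L_0+A)(A+L)}.
\]
It follows that $A+L\le\varepsilon(L_0+A)$, so $A+L\le2\varepsilon L_0$.
\end{proof}

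With income effects, nonstrategic bidding need not lead to a Walrasian allocation \cite{pen20}, and replicating the economy does not change its path. Strategic agents do better.

\begin{theorem}\label{thm:walras}
Let Assumption~\ref{ass:large} hold. Assume that the $\F_i^0$ are independent, that $|\pi_i(x_i^0)|\le M$, and that the first-round menus contain the bids $\beta\cdot z-\frac\ell2|z|^2$ for all $\beta\in\frac1n\mathbb Z^J$ with $|\beta|\le n$. There is a constant $C$, depending only on $a,b,\mu,\ell,M,|J|$ and $\delta$, with the following property. For $n\ge C$, every equilibrium has a nonrandom price $\bar p$ such that $E|p^1-\bar p|^2\le C/n$ and
\[
\frac1n\sum_{i\in I}E\Big[|V_i^0-u_i(w_i)|+(1-\delta)\sum_{t\ge1}\delta^{t-1}|y_i^t-y_i^0-d_i|^2\Big]\le\frac C{\sqrt n},
\]
where $w_i=x_i^0+(-\bar p\cdot d_i,d_i)$ is agent $i$'s Walrasian demand at $\bar p$.
\end{theorem}

In particular, the Walrasian excess demand per agent at $\bar p$ tends to zero in $L^2$.

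\begin{proof}
The value of $C$ may change from line to line. Write $(p,z)=(p^1,z^1)$. By \eqref{loop}, $\sum_iE\eta_i^0\le Cn$, so $\sum_iE|z_i|^2\le Cn$ and $E|p|^2\le C$.

Let $\zeta_i(q)$ be the demand at the price $q$ under agent $i$'s first bid. It is $1/\mu$-Lipschitz in $q$, and it is square integrable since $\zeta_i(p)=z_i$. The map $q\mapsto-\sum_iE\zeta_i(q)$ is Lipschitz and strongly monotone, so it has a zero $\bar p$. Each bid has depth $1/\ell$, so
\begin{equation}\label{price}
|p-\bar p|\le\frac\ell n\Big|\sum_{i\in I}\zeta_i(\bar p)\Big|.
\end{equation}
By independence, the sum has second moment at most $Z:=\sum_iE|\zeta_i(\bar p)|^2$. Moreover,
\[
Z\le2\sum_{i\in I}E|z_i|^2+\frac{2n}{\mu^2}E|p-\bar p|^2\le Cn+\frac{2\ell^2}{n\mu^2}Z.
\]
For large $n$, this gives $Z\le Cn$. Thus $E|p-\bar p|^2\le C/n$ and $|\bar p|\le C$.

By \eqref{conc}, the Walrasian demand exists and is unique, with $|d_i|\le C$ and $\pi_i(w_i)=\bar p$. Let agent $i$ deviate to the quadratic bid whose $\beta$ is closest to $\bar p+\ell d_i$. Denote the resulting price, purchase and portfolio by $p'$, $z'=(\beta-p')/\ell$ and $x'$. Inequality \eqref{price} applied to the new bids gives $E|p'-\bar p|^2\le C/n$, and hence $E|z'-d_i|^2\le C/n$. By \eqref{quad} at $w_i$,
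\[
u_i(x')\ge u_i(w_i)-b\Big(|p'-\bar p||z'|+\frac\ell2|z'-d_i|^2\Big).
\]
Thus \eqref{dev} gives $V_i^0\ge u_i(w_i)-\varepsilon_i$, where $\varepsilon_i\ge0$ and $E\varepsilon_i\le C/\sqrt n$.

On the other hand, \eqref{conc} at $w_i$ gives
\[
\frac{u_i(x_i^t)-u_i(w_i)}{\nu_i(w_i)}+\frac\mu2|y_i^t-y_i^0-d_i|^2\le(1,\bar p)\cdot(x_i^t-x_i^0),
\]
and the right sides sum to zero. Average over $t$ and take expectations. Since $\nu_i(w_i)$ is $\F_i^0$-measurable, we get
\[
\sum_{i\in I}E\Big[\frac{V_i^0-u_i(w_i)+\varepsilon_i}{\nu_i(w_i)}+\frac\mu2(1-\delta)\sum_{t\ge1}\delta^{t-1}|y_i^t-y_i^0-d_i|^2\Big]\le C\sqrt n.
\]
All terms on the left are nonnegative and $\nu_i\le b$, so the claim follows.
\end{proof}

\section{Markets with one nonstrategic agent}\label{sec:one}

We now drop Assumptions~\ref{ass:smooth} and~\ref{ass:depth}. The strategic agents may have kinked or linear utilities, they may be uncertain about their own utilities, and they may stay out of the market. In return, one agent bids as in \cite{pen20}. Her endowment may be arbitrarily small.

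A bid $B$ is {\em solvent} at $x$ if $x+(-B(z),z)\ge0$ for all $z\in\dom B$. For $r\in\reals$ and $q\in\reals^J\setminus\{0\}$, the {\em limit order} $(r,q)$ is the bid with $B(\varphi q)=\varphi r$ for $\varphi\in[0,1]$ and $B=-\infty$ elsewhere. We call it rational if $r$ and the components of $q$ are rational numbers.

\begin{assumption}\label{ass:one}
The endowments are nonnegative and their sum is bounded by a fixed vector $e$. Agent $0\in I$ is nonstrategic, with a fixed regular utility function and a fixed strictly positive endowment. For every other agent $i$,
\begin{enumerate}
\item $u_i$ is finite and continuous on the closed positive orthant, and the maximum of $|u_i|$ over each compact subset is integrable,
\item her menus consist of solvent bids and contain the null bid, and each rational limit order belongs to them, whenever it is solvent, from some fixed round on,
\item either she knows $u_i$ from the start, or she sees all the bids after each round.
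\end{enumerate}
\end{assumption}

Solvency keeps the portfolios in $[0,e]$. It also implies that the sum of the bids attains its maximum subject to market clearing. A clearing price exists because the bid of agent $0$ is finite near the origin.

An agent may learn about $u_i$ from prices, bids and outside news. Her preferences after round $t$ are given by $\bar u_i^t:=E[u_i\mid\F_i^t]$. On each compact box, this is a martingale with values in the continuous functions. By the martingale convergence theorem in Banach spaces, it converges in the supremum norm, almost surely and in $L^1$, to $\bar u_i^\infty:=E[u_i\mid\F_i^\infty]$. Here $\F_i^\infty$ is generated by all the $\F_i^t$. The limit is concave and strictly increasing in cash. We set $\bar u_0^\infty:=u_0$.

\begin{theorem}\label{thm:one}
Under Assumption~\ref{ass:one}, the following holds almost surely in every equilibrium. The prices converge to a limit $p^\infty$ and the utilities $\bar u_i^\infty(x_i^t)$ converge. At every cluster point $\bar x$ of $(x^t)$, each $\bar x_i$ maximizes $\bar u_i^\infty$ over the budget set
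\[
\{w\ge0\mid(1,p^\infty)\cdot w\le(1,p^\infty)\cdot\bar x_i\}.
\]
In particular, $\bar x$ is Pareto efficient for the utilities $\bar u_i^\infty$.
\end{theorem}

If the agents know their utilities, then $\bar u_i^\infty=u_i$ and $\bar x$ is ex post efficient. In general, every agent knows $p^\infty$ in the limit, so $(\bar x,p^\infty)$ is a rational expectations equilibrium without further trade.

\begin{proof}
The submartingale $V_i$ is bounded in $L^1$, so it converges almost surely and $\sum_tEO_i^t<\infty$. Hence $\bar u_i^t(x_i^t)=V_i^t-O_i^t$ converges, and $\bar u_i^\infty(x_i^t)$ has the same limit $\alpha_i$.

The utility of agent $0$ increases to a limit $\alpha_0$. Her actual and compensated portfolios stay in $Q:=\{x\le e\mid u_0(x)\ge u_0(x_0^0)\}$, a compact subset of the open orthant. The price is her marginal price at the compensated portfolio. The distance between the two portfolios tends to zero because her utility increments do. Thus
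\begin{equation}\label{p0}
p^t-\pi_0(x_0^t)\to0.
\end{equation}
By compactness and the implicit function theorem, there are $\rho,M>0$ such that
\begin{equation}\label{d0}
D_0(x;h)\ge\pi_0(x)\cdot h-M|h|^2\quad\text{for $x\in Q$ and $|h|\le\rho$}.
\end{equation}

We show next that limit orders which would benefit their sender would eventually go unfilled. Fix $i\ne0$ and a rational limit order $(r,q)$. Let
\[
\gamma_t:=\big[\bar u_i^t(x_i^t+(-r,q))-\bar u_i^t(x_i^t)\big]^+
\]
if the order is solvent at $x_i^t$, and let $\varphi_t\in[0,1]$ be the fraction that would be filled if it replaced her bid in round $t+1$. If it is not solvent, set $\gamma_t=\varphi_t=0$. For large $t$, she can submit the order when $\gamma_t>0$ and the null bid otherwise. She then pays at most $\varphi_tr$ for $\varphi_tq$, so concavity and \eqref{dev} give
\[
EO_i^t\ge E\big[1_{\{\gamma_t>0\}}\varphi_t\big(u_i(x_i^t+(-r,q))-u_i(x_i^t)\big)\big].
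\]
By part 3 of Assumption~\ref{ass:one}, either $u_i=\bar u_i^{t+1}$ or $\varphi_t$ is $\F_i^{t+1}$-measurable. In both cases we may replace $u_i$ by $\bar u_i^{t+1}$ on the right. Hence
\[
E[\varphi_t\gamma_t]\le EO_i^t+2E\|\bar u_i^{t+1}-\bar u_i^t\|\to0,
\]
where the norm is the maximum over a large enough box. By a diagonal argument, there is a subsequence of rounds along which, almost surely,
\begin{equation}\label{unfilled}
\varphi_t\gamma_t\to0\quad\text{for all $i\ne0$ and all rational limit orders.}
\end{equation}

Fix a path on which all the above limits hold. Pass to a further subsequence along which $x^t\to\bar x$, $x^{t+1}\to\bar x'$ and $z^{t+1}\to\bar z$. By \eqref{p0}, $p^{t+1}\to\bar p:=\pi_0(\bar x_0')$. The vector $P:=(1,\bar p)$ is strictly positive, $P\cdot\bar x_i'=P\cdot\bar x_i$, and both portfolios have utility $\alpha_i$. We claim that, for all $i\in I$ and $w\ge0$,
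\begin{equation}\label{claim}
P\cdot w\le P\cdot\bar x_i\quad\Longrightarrow\quad\bar u_i^\infty(w)\le\alpha_i.
\end{equation}
For $i=0$, this follows from the definition of $\bar p$.

Suppose that \eqref{claim} fails for some $i\ne0$ and $w$. Then $P\cdot\bar x_i>0$, since otherwise $w=\bar x_i=0$. By continuity, we may thus assume that $w$ is strictly positive and $P\cdot w<P\cdot\bar x_i$. For $\epsilon\in(0,1)$, define $(r,q)$ by
\[
\bar x_i+(-r,q)=(1-\epsilon)\bar x_i'+\epsilon w.
\]
This portfolio is strictly positive and its utility exceeds $\alpha_i$. Also $|q-\bar z_i|=O(\epsilon)$ and $r-\bar p\cdot q=\epsilon P\cdot(\bar x_i-w)$. For small $\epsilon$, we therefore have
\[
|q-\bar z_i|<\rho,\qquad 2\kappa:=r-\bar p\cdot q-M|q-\bar z_i|^2>0.
\]
All these conditions are open, so we may take $(r,q)$ rational with $q\ne0$. For this order, $\gamma_t$ has a positive limit. We will contradict \eqref{unfilled} by bounding $\varphi_t$ away from zero.

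Using the other agents' bids in round $t+1$, define the concave function
\[
R_t(h):=\sup\Big\{\sum_{j\ne i}B_j(z_j)\Bigm|\sum_{j\ne i}z_j=-h\Big\},
\]
and write $p=p^{t+1}$ and $z=z_i^{t+1}$. By \eqref{clear}, the equilibrium purchases attain $R_t(z)$, and $R_t(z)\ge R_t(0)-p\cdot z$. Let agent $0$ supply the additional amount $q-z$, and apply \eqref{d0} at her compensated portfolio. For large $t$ in the subsequence, this gives $R_t(q)\ge R_t(z)-p\cdot(q-z)-M|q-z|^2$ and hence
\[
r+R_t(q)-R_t(0)\ge r-p\cdot q-M|q-z|^2\ge\kappa.
\]
The fraction $\varphi_t$ maximizes $\varphi r+R_t(\varphi q)$ over $[0,1]$, so
\[
\varphi_tr+R_t(\varphi_tq)-R_t(0)\ge\kappa.
\]
By solvency, $R_t(0)$ is at most the total amount of cash. For $\tau:=\rho/|q|$, the numbers $R_t(-\tau q)\ge D_0(x_0^t;\tau q)$ are bounded from below by \eqref{d0}. Concavity then gives
\[
R_t(\varphi_tq)-R_t(0)\le\frac{\varphi_t}\tau\big(R_t(0)-R_t(-\tau q)\big)\le M'\varphi_t
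\]
with $M'>0$ independent of $t$. Thus $\varphi_t\ge\kappa/(|r|+M')$, which is the desired contradiction. This proves \eqref{claim}.

By \eqref{claim} and strict monotonicity in cash, a portfolio with utility at least $\alpha_i$ costs at least $P\cdot\bar x_i$, and one with higher utility costs more. Let $x^*$ be any cluster point of the full sequence $(x^t)$. It gives the utilities $\alpha_i$ and has the same total cost as $\bar x$, so $P\cdot x_i^*=P\cdot\bar x_i$ for all $i$. Thus each $x_i^*$ is optimal in its budget set, and $x^*$ is Pareto efficient. Optimality for agent $0$ means that $\pi_0(x_0^*)=\bar p$. By \eqref{p0}, the full sequence of prices converges to $\bar p$.
\end{proof}

\section{Existence of equilibria}\label{sec:exist}

The above results apply to arbitrary type spaces and menus. We now check that equilibria exist when these are finite. In Section~\ref{sec:one}, finite menus correspond to price and quantity grids that are refined over time.

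\begin{theorem}\label{thm:exist}
Assume that all menus are finite and that the agents can randomize privately and independently. Assume also that the endowments, the utility functions and each round's other signals take finitely many values. Then an equilibrium exists under the assumptions of Theorem~\ref{thm:classical} and under those of Theorem~\ref{thm:one}. It also exists under Assumption~\ref{ass:smooth} if all bid profiles from the menus satisfy the depth condition in Assumption~\ref{ass:depth}.
\end{theorem}

\begin{proof}
Close the market after round $T$, so that $x^t=x^T$ for $t>T$. This is a finite game with perfect recall, so it has an equilibrium $\xi^T$ in behavior strategies, by the theorems of Nash and Kuhn. Lemma~\ref{lem:option} applies to it without change.

We claim that $E|u_i(x_i^t)|$ under $\xi^T$ is bounded uniformly in $t$ and $T$. In the first two cases, $u_i$ is bounded from above on the feasible portfolios. Then \eqref{id2} bounds $EO_i^t$, and $Eu_i(x_i^t)\ge Eu_i(x_i^0)-EO_i^t$. In the third case, the proof of \eqref{loop} bounds $\sum_{s<T}E\eta_i^s$, and the claim follows from \eqref{incr}.

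Behavior strategy profiles form a countable product of simplices, so a subsequence of $(\xi^T)$ converges pointwise to some $\xi$. The law of play up to any fixed round converges as well. By the claim, the payoffs of $\xi$ are finite and equal the limits of the payoffs of $\xi^T$ in the truncated games.

Consider a deviation of agent $i$ from $\xi$ whose payoff is not $-\infty$. In the game of length $T\ge N$, she can follow it for $N$ rounds and use safe bids thereafter. This gives her at least
\[
(1-\delta)\sum_{t=1}^N\delta^{t-1}Eu_i(x_i^t)+\delta^NEu_i(x_i^N),
\]
which therefore does not exceed her payoff under $\xi^T$. Let $T\to\infty$ along the subsequence, and then let $N\to\infty$. The last term has a nonnegative lower limit, since the discounted negative parts are summable. The deviation is thus not profitable.
\end{proof}

\section{An illustration of the limits of voluntary trade}\label{sec:sharp}

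According to Theorem~\ref{thm:main}, patient agents may need on the order of $1/(1-\delta)$ rounds to exhaust the gains from trade. This delay is caused by private information, and no other voluntary procedure avoids it. The argument is a quantitative version of that of Myerson and Satterthwaite~\cite{ms83}.

Take two agents with zero endowments, one asset besides cash, and
\[
u_1(c,y)=c+\theta_1y-\tfrac12y^2,\qquad u_2(c,y)=c-\theta_2y-\tfrac12y^2.
\]
The types $\theta_1$ and $\theta_2$ are independent and uniform on $\{0,1,2,3\}$, and each agent's only signal is her own type. The utilities satisfy Assumption~\ref{ass:smooth} with $a=b=\mu=\ell=1$. By a {\em voluntary trading procedure} we mean any game that produces a sequence of reallocations of the endowments, offers the same strategies to all types of an agent, and lets every type guarantee its initial utility in every round.

\begin{theorem}\label{thm:sharp}
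In this economy, every equilibrium of every voluntary trading procedure satisfies
\[
\sum_{s>t}E\,CS(x^s)\ge\frac{10^{-3}}{1-\delta}\quad\text{for all }t\le\frac{10^{-3}}{1-\delta}.
\]
\end{theorem}

Thus both occurrences of $1-\delta$ in \eqref{rate} are of the right order.

\begin{proof}
Let $\theta:=\theta_1+\theta_2$, so that $E\theta=3$ and $E\theta^2=E(6-\theta)^2=23/2$. The sum of the utilities after round $s$ is $\theta^2/4-CS(x^s)$, where $CS(x^s)=(y_1^s-\theta/2)^2$. Put
\[
\bar y:=(1-\delta)\sum_{s\ge1}\delta^{s-1}y_1^s,\qquad L:=(1-\delta)\sum_{s\ge1}\delta^{s-1}E\,CS(x^s).
\]
The payoffs are nonnegative and add up to $23/8-L$, so $L<3$.

Type $k$ of agent $i$ can imitate type $k-1$, so her payoff exceeds that of type $k-1$ by at least $E[\bar y\mid\theta_i=k-1]$. Type $0$ gets at least zero. The expected payoff of agent $i$ is therefore at least $E[(3-\theta_i)\bar y]$, and
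\[
\frac{23}8\ge E[(6-\theta)\bar y]\ge\frac{13}4-\sqrt{23/2}\;\|\bar y-\theta/2\|_{L^2}.
\]
Hence $\|\bar y-\theta/2\|_{L^2}>0.11$. Splitting the sum that defines $\bar y$ at $t$ and applying the Cauchy--Schwarz inequality to both parts gives
\[
0.11<\sqrt{(1-\delta)tL}+\Big((1-\delta)\sum_{s>t}E\,CS(x^s)\Big)^{1/2}.
\]
The first term is below $0.06$ when $(1-\delta)t\le10^{-3}$, which proves the claim.
\end{proof}

\begin{remark}[The need for liquidity]
No voluntary procedure can rule out inefficient equilibria for all concave utilities. Let the endowments be known, and suppose that each agent may have the utility $c-M|y-y_i^0|$. The strategy that protects this type ensures that her cumulative trade $(r,z)$ satisfies $r\ge M|z|$. If all types use that strategy, there is no trade, and a deviator can only obtain trades with $r\le-M|z|$. This is an equilibrium whenever the other types have $|\pi_i(x_i^0)|\le M$. Some restriction, such as the curvature bound of Section~\ref{sec:depth} or the nonstrategic agent of Section~\ref{sec:one}, is therefore necessary.
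\end{remark}

Several questions remain. We have proved existence of equilibria only for finite type spaces and menus. Theorem~\ref{thm:one} gives no rate, and it does not say that the limit price reveals all private information; conditions for that in related models are given in \cite{ost12,ijm14}. Finally, our auctions are the sealed-bid ones of \cite{pen20}. In a continuous double auction, unfilled orders stay in the book, and it would be interesting to know when they provide the depth that we have had to assume or enforce.

\begin{thebibliography}{99}

\bibitem{cs06}
M.~W. Cripps and J.~M. Swinkels.
Efficiency of large double auctions.
{\em Econometrica}, 74:47--92, 2006.

\bibitem{djr23}
J.~Deride, A.~Jofr\'e and R.~T. Rockafellar.
Reaching an equilibrium of prices and holdings of goods through direct buying and selling.
arXiv:2305.17577, 2023.

\bibitem{dz17}
S.~Du and H.~Zhu.
What is the optimal trading frequency in financial markets?
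{\em Review of Economic Studies}, 84:1606--1651, 2017.

\bibitem{gal86}
D.~Gale.
Bargaining and competition, Part I: Characterization.
{\em Econometrica}, 54:785--806, 1986.

\bibitem{gm04}
S.~Ghosal and M.~Morelli.
Retrading in market games.
{\em Journal of Economic Theory}, 115:151--181, 2004.

\bibitem{glt14}
M.~Golosov, G.~Lorenzoni and A.~Tsyvinski.
Decentralized trading with private information.
{\em Econometrica}, 82:1055--1091, 2014.

\bibitem{ijm14}
K.~Iyer, R.~Johari and C.~C. Moallemi.
Information aggregation and allocative efficiency in smooth markets.
{\em Management Science}, 60:2509--2524, 2014.

\bibitem{lz22}
M.~Liao and T.~Zhu.
Welfare theorems in a market game.
Working paper, 2022.

\bibitem{ms82}
P.~Milgrom and N.~Stokey.
Information, trade and common knowledge.
{\em Journal of Economic Theory}, 26:17--27, 1982.

\bibitem{ms83}
R.~B. Myerson and M.~A. Satterthwaite.
Efficient mechanisms for bilateral trading.
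{\em Journal of Economic Theory}, 29:265--281, 1983.

\bibitem{ost12}
M.~Ostrovsky.
Information aggregation in dynamic markets with strategic traders.
{\em Econometrica}, 80:2595--2647, 2012.

\bibitem{pen20}
T.~Pennanen.
Efficient allocations in double auction markets.
arXiv:2001.02071, 2020.

\bibitem{rw15}
M.~Rostek and M.~Weretka.
Dynamic thin markets.
{\em Review of Financial Studies}, 28:2946--2992, 2015.

\bibitem{rou15}
T.~Roughgarden.
Intrinsic robustness of the price of anarchy.
{\em Journal of the ACM}, 62(5), Article 32, 2015.

\bibitem{rsw94}
A.~Rustichini, M.~A. Satterthwaite and S.~R. Williams.
Convergence to efficiency in a simple market with incomplete information.
{\em Econometrica}, 62:1041--1063, 1994.

\bibitem{ss16}
Y.~Sannikov and A.~Skrzypacz.
Dynamic trading: Price inertia and front-running.
Working paper, Stanford University, 2016.

\bibitem{smi62}
V.~L. Smith.
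An experimental study of competitive market behavior.
{\em Journal of Political Economy}, 70:111--137, 1962.

\bibitem{vay99}
D.~Vayanos.
Strategic trading and welfare in a dynamic market.
{\em Review of Economic Studies}, 66:219--254, 1999.

\end{thebibliography}

\end{document}
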